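\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PW}{PW_{[0,\Omega]}(A_p)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the critical density for sampling and interpolation in the spectral subspace $\PW$ of $A_pf=-(pf')'$, for every measurable $p$ that is bounded above and below. It is the density of the zeros of a solution of $-(pu')'=\Omega u$. We prove both the necessary conditions in the style of Landau and the sufficient conditions in the style of Beurling.

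For slowly oscillating $p$ this confirms a conjecture of Gr\"ochenig and Klotz. For periodic $p$ the critical density can differ from the one predicted by the local bandwidth $(\Omega/p(x))^{1/2}$. We also construct Riesz bases of reproducing kernels for all eventually constant $p$, and a smooth $p$ with limit $1$ at infinity for which no such basis exists. The main tool is the total positivity of the Green function.
\end{abstract}

\title[The Nyquist rate for variable bandwidth]{What is the Nyquist Rate for Variable Bandwidth?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For functions with Fourier transform supported in $[-\omega,\omega]$, one number governs both sampling and interpolation. A separated set of density above $\omega/\pi$ is a set of sampling, one of density below $\omega/\pi$ is a set of interpolation, and neither property is possible on the other side of this threshold \cite{Beu,Kah,Lan}.

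Gr\"ochenig and Klotz \cite{GK} model variable bandwidth by the spectral subspaces $PW_\Lambda(A_p)=c_\Lambda(A_p)L^2(\br)$ of the operator $A_pf=-(pf')'$. They measure intervals by $\mu_p(I)=\int_Ip^{-1/2}$ and define densities $D_p^\pm(X)$ as the upper and lower limits of $\#(X\cap I)/\mu_p(I)$ as $\mu_p(I)\to\infty$. They prove a sampling theorem under a bound on \emph{every} gap of $X$. For eventually constant $p\in C^2$ they prove that sampling requires $D_p^-(X)\ge|\Lambda^{1/2}|/\pi$, where $\Lambda^{1/2}=\{\omega\ge0:\omega^2\in\Lambda\}$. Three problems are posed in \cite[Section 8]{GK}:
\begin{enumerate}
\item[(a)] Do the necessary conditions hold if $1/p-1/p_\pm=O(|x|^{-\alpha})$ at $\pm\infty$ with $\alpha>1$?
\item[(b)] Is $D_p^-(X)>\Omega^{1/2}/\pi$ sufficient for sampling in $\PW$?
\item[(c)] Do these spaces possess Riesz bases of reproducing kernels?
\end{enumerate}

Our standing assumption is only that $p$ is measurable and
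\begin{equation}\label{ell}
0<p_0\le p(x)\le p_1<\infty .
\end{equation}
A set $X\subset\br$ is \emph{separated} if its points have mutual distances at least $s$ for some $s>0$. It is a \emph{set of sampling} if $\sum_{x\in X}|f(x)|^2\asymp\norm f^2$ on $PW_\Lambda(A_p)$. It is a \emph{set of interpolation} if the reproducing kernels at the points of $X$ form a Riesz sequence. For separated $X$ and bounded $\Lambda$ this means that all $\ell^2$-data can be interpolated.

In this generality $\mu_p$ is the wrong yardstick. We count oscillations instead.

\begin{defn}
For a bounded interval $I$, let $N_\Omega(I)$ be the number of Dirichlet eigenvalues of $-(pf')'$ on $I$ that lie in $[0,\Omega]$. Put
\[
D^-_\Omega(X)=\varliminf_{N_\Omega(I)\to\infty}\frac{\#(X\cap I)}{N_\Omega(I)},\qquad
D^+_\Omega(X)=\varlimsup_{N_\Omega(I)\to\infty}\frac{\#(X\cap I)}{N_\Omega(I)},
\]
where the limits are taken over all bounded intervals.
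\end{defn}

Up to an error of $1$, $N_\Omega(I)$ is the number of zeros in $I$ of any nontrivial real solution of $-(pu')'=\Omega u$. It can thus be computed from a single ordinary differential equation.

\begin{thm}[Density theorem]\label{main}
Assume \eqref{ell}. Let $\Omega>0$ and let $X$ be separated. Then, for the space $\PW$,
\begin{align*}
D^-_\Omega(X)>1\ &\Longrightarrow\ X\text{ is a set of sampling}\ \Longrightarrow\ D^-_\Omega(X)\ge1,\\
D^+_\Omega(X)<1\ &\Longrightarrow\ X\text{ is a set of interpolation}\ \Longrightarrow\ D^+_\Omega(X)\le1.
\end{align*}
\end{thm}

No smoothness, no asymptotic behavior and no information on the spectral type is required. Neither bound in \eqref{ell} can be omitted, see Section~\ref{sec:ex}.

Our second result connects the theorem with the local bandwidth. We call $p$ \emph{slowly oscillating in the mean} if
\begin{equation}\label{so}
\lim_{R\to\infty}\ \sup_{|I|=R}\frac1R\int_I|p(x+h)-p(x)|\,dx=0\qquad\text{for all }h\in\br .
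\end{equation}
This holds whenever $p$ has limits at $\pm\infty$, and whenever $p\in C^1$ with $p'\to0$ at $\pm\infty$.

\begin{thm}\label{local}
Assume \eqref{ell}, and let $X$ be separated.

(i) If \eqref{so} holds, then $D_p^\pm(X)=\frac{\Omega^{1/2}}\pi D_\Omega^\pm(X)$. In particular, $D_p^-(X)>\Omega^{1/2}/\pi$ is sufficient for sampling in $\PW$, and $D_p^+(X)<\Omega^{1/2}/\pi$ is sufficient for interpolation.

(ii) Let $1/p-1/p_\pm\in L^1(\br^\pm)$ for some constants $p_\pm>0$, and let $\Lambda\subset[0,\infty)$ be a Borel set. Sampling in $PW_\Lambda(A_p)$ implies $D_p^-(X)\ge|\Lambda^{1/2}|/\pi$. If $\Lambda$ is bounded, interpolation implies $D_p^+(X)\le|\Lambda^{1/2}|/\pi$.
\end{thm}

Part (i) proves conjecture (b) under \eqref{so}. Part (ii) contains \cite[Theorem 1.3]{GK} and answers (a), with the restriction to bounded $\Lambda$ for interpolation. For a periodic $p$ with two values, both (b) and the necessary condition of \cite{GK} can fail (Section~\ref{sec:ex}).

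Theorem~\ref{main} leaves the critical density itself undecided. There the answer to (c) depends on $p$.

\begin{thm}[Riesz bases]\label{riesz}
(i) Assume \eqref{ell} and $\int_{\br^\pm}|x|\,|1/p-1/p_\pm|\,dx<\infty$. For every $\Omega>0$ there is a real solution of $-(pu')'=\Omega u$ whose zeros form a set of sampling and of interpolation for $\PW$.

(ii) There is $p\in C^\infty$ satisfying \eqref{ell}, with $p-1$ and all its derivatives tending to $0$ at $\pm\infty$, such that no set is both a set of sampling and of interpolation for $PW_{[0,1]}(A_p)$.
\end{thm}

\medskip
\textbf{Methods.} The classical proofs of sufficiency use entire functions, which are not available here. We work instead with the kernel of a high, slightly weighted power of $(1+A_p)^{-1}$. This kernel is totally positive \cite{Kar}, and from this we derive a comparison principle: the error of optimal interpolation at a point decreases when the nodes move towards that point. The principle allows us to compare $X$ with the zeros of a solution, for which an energy estimate gives the exact exponential rate. The necessary conditions come from a dimension count with a bounded error.

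Several ingredients are borrowed. Zeros of eigenfunctions serve as optimal nodes for totally positive kernels in the work of Melkman and Micchelli \cite{MM}. The growth rate of $N_\Omega$ is the rotation number of Johnson and Moser \cite{JM}. Our weighted estimates combine the method of Combes and Thomas \cite{CT} with logarithmic convexity. Lemma~\ref{remez} is a propagation of smallness estimate in the spirit of \cite{AE}, and we use it as in Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kov}. Lemma~\ref{rellich} is modeled on the Rellich identities for boundary value problems, see \cite{AAM}.

\medskip
\textbf{Related work.}

1. \emph{Necessary conditions.} For $\Lambda=[0,\Omega]$ these were extended to smooth, slowly oscillating coefficients, in every dimension, in \cite{GK2}. Step functions with finitely many jumps are treated in \cite{CGK}. Both papers rest on the abstract density theorem of \cite{FGHKR}. In dimension one and for $\Lambda=[0,\Omega]$, their density theorems follow from Theorems~\ref{main} and~\ref{local}.

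2. \emph{Sufficient conditions.} The best earlier quantitative result known to us is the maximum gap theorem \cite[Theorem 1.2]{GK}, which also admits unbounded $p$. The existence of sampling sets near the critical density is described as open in \cite{GK2}. For shift-invariant spaces with totally positive generators, sharp density theorems were obtained by counting zeros in \cite{GRS}.

3. \emph{Riesz bases.} An orthonormal basis of reproducing kernels for a step function with one jump is given in \cite[Theorem 4.1]{GK}. For $p\equiv1$, Riesz bases can fail to exist for complicated spectral sets \cite{KNO}. In Theorem~\ref{riesz}(ii) the spectral set is an interval.

\medskip
\textbf{Organization.} Sections 2 and 3 collect facts about $A_p$ and its Paley--Wiener spaces. Section 4 proves the necessary conditions and Section 5 the sufficient conditions, with four lemmas postponed to Section 6. Section 7 contains the proof of Theorem~\ref{local} and the examples, and Section 8 the proof of Theorem~\ref{riesz}.

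\section{Spectral theory of $A_p$}

We write $\tau f=-(pf')'$, $A=A_p$, $B=(1+A)^{-1}$ and $P_\Lambda=c_\Lambda(A)$. The operator $A$ belongs to the form $a[f]=\int p|f'|^2$ on $H^1(\br)$, and we use the norm $\norm f_{H^1}^2=\norm f^2+a[f]$. Since $A$ is real, it suffices to consider real functions and sequences. The letter $C$ denotes constants that may depend on $p_0$, $p_1$ and the fixed parameters of a statement. They never depend on base points or on the integers $n$ and $l$ used below.

Integrating $(ph')'=-\tau h$ shows that, on an interval $I$ of fixed length,
\begin{equation}\label{loc}
\sup_I\,(|h|+|ph'|)\le C\big(\norm h_{L^2(I)}+\norm{\tau h}_{L^2(I)}\big).
\end{equation}

\subsection{Oscillation}
We use the following standard facts \cite{Wei}. Let $\lambda>0$, and let $Z$ be the zero set of a nontrivial real solution of $\tau u=\lambda u$. Consecutive zeros have distance between $\pi\sqrt{p_0/\lambda}$ and $\pi\sqrt{p_1/\lambda}$, and $|\#(Z\cap I)-N_\lambda(I)|\le1$. In particular $N_\lambda(I)\asymp|I|$ for long intervals. Since $u$ is the Dirichlet ground state of each nodal interval,
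\begin{equation}\label{ground}
a[g]\ge\lambda\norm g^2\qquad\text{if }g\in H^1,\ g|_Z=0 .
\end{equation}

If $p$ has period $T$, the spectrum is absolutely continuous and consists of the $\lambda$ for which the monodromy matrix has trace in $[-2,2]$. Moreover $N_\lambda(I)=\kappa(\lambda)|I|+O(1)$, where $\kappa$ increases strictly on the bands and equals $1/T$ on the first gap.

\begin{lem}\label{cont}
For $\Omega,\epsilon>0$ and all $\lambda$ sufficiently close to $\Omega$, we have $|N_\lambda(I)-N_\Omega(I)|\le\epsilon|I|+C$ for all bounded intervals $I$.
\end{lem}

\begin{proof}
The Pr\"ufer angle satisfies $\theta'=p^{-1}\cos^2\theta+\lambda\sin^2\theta$, and its increment divided by $\pi$ counts zeros up to an error of $1$. By Gronwall's inequality, the angles for $\lambda$ and $\Omega$ with the same initial value differ by at most $|\lambda-\Omega|\,Le^{CL}$ on an interval of length $L$. If this is less than $\pi$, the numbers of zeros of any two solutions for $\lambda$ and $\Omega$ differ there by at most an absolute constant. Take $L$ large and subdivide $I$.
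\end{proof}

\subsection{The Green function}
Let $\psi_\pm>0$ be the solutions of $\tau\psi=-\psi$ that decay at $\pm\infty$. Suitably normalized, they give the kernel of $B$:
\[
G(x,y)=\psi_-(\min(x,y))\,\psi_+(\max(x,y)).
\]
From $-p\psi_+'(x)=\int_x^\infty\psi_+$ we get $\psi_+(x)\ge(1+1/p_1)\psi_+(x+2)$, and symmetrically for $\psi_-$. Also $G(x,x)=\norm{\delta_x}_{H^{-1}}^2\le C$. Hence $G+|\partial_xG|\le Ce^{-\gamma|x-y|}$ for some $\gamma>0$. For $w(x)=e^{\pm\epsilon|x-x_0|}$ with $\epsilon<\gamma/2$, Schur's test now gives
\begin{equation}\label{ct}
\norm{wBw^{-1}-B}_{L^2\to H^1}\le C\epsilon .
\end{equation}

A kernel or matrix is \emph{totally positive} if all its minors, with rows and columns in increasing order, are nonnegative. We need three classical facts \cite[Chapters 1, 3, 5]{Kar}.
\begin{itemize}
\item A kernel of the above form, with $\psi_\pm>0$ and $\psi_-/\psi_+$ increasing, is totally positive.
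\item Total positivity is preserved by composition and by positive weights.
\item If $T$ is a totally positive matrix, then $Tc$ has at most as many sign changes as $c$ (zero entries are ignored).
\end{itemize}

\subsection{Finite speed of propagation}
By the energy inequality for $\partial_t^2+\tau$, the values of $\cos(t\sqrt A)h$ on an interval depend only on $h$ and $p$ in the $\sqrt{p_1}|t|$-neighborhood of that interval; see also \cite{Sik}.

Let $\phi\in C_c^\infty(\br)$. Write $\phi(A)=\int\varphi(t)\cos(t\sqrt A)\,dt$ with a Schwartz function $\varphi$, and cut $\varphi$ off smoothly at $|t|\asymp R$. The remainder is a function of $A$ bounded by $C_mR^{-m}(1+\lambda)^{-1}$, so its kernel is $O(R^{-m})$ for every $m$. Thus, if $q$ also satisfies \eqref{ell},
\begin{equation}\label{fp}
\begin{aligned}
|\phi(A_p)(x,y)|&\le C_m(1+|x-y|)^{-m},\\
|\phi(A_p)(x,y)-\phi(A_q)(x,y)|&\le C_mR^{-m}\quad\text{if }p=q\text{ on }[x-R,x+R].
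\end{aligned}
\end{equation}

\section{Basic properties of Paley--Wiener functions}

For bounded $\Lambda$ the reproducing kernel is $k_\Lambda(x,\cdot)=P_\Lambda\delta_x$. If $X$ is separated, the Sobolev inequality on disjoint intervals gives
\begin{equation}\label{trace}
\norm{f|_X}^2\le C\norm f\,\norm f_{H^1}.
\end{equation}
This yields the upper sampling bound and the upper Riesz bound. It also shows that $\mu_c=\sum_{x\in X}c_x\delta_x$ satisfies $\norm{\mu_c}_{H^{-1}}\le C\norm c$. Interpolation therefore amounts to the lower bound $\norm{P_\Lambda\mu_c}\ge C^{-1}\norm c$ for finitely supported $c$. Conversely, this bound forces $X$ to be separated, because $\norm{\delta_x-\delta_y}_{H^{-1}}\le C|x-y|^{1/2}$.

\begin{lem}\label{corr}
Let $X$ be separated. Assume that for every finite $Y\subset X$ and $c\in\ell^2(Y)$ there is $g\in H^1$ with $g|_Y=c$, $\norm g\le C\norm c$ and $\norm{(g-P_\Lambda g)|_Y}\le\frac12\norm c$. Then $X$ is a set of interpolation for $PW_\Lambda(A)$. In particular, $X$ is a set of interpolation for $PW_{[0,M]}(A)$ when $M$ is large.
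\end{lem}

\begin{proof}
We have $\norm{P_\Lambda\mu_c}\norm g\ge\sum c_x(P_\Lambda g)(x)\ge\frac12\norm c^2$. For the last claim, interpolate by hat functions with disjoint supports, so that $\norm g_{H^1}\le C\norm c$. By \eqref{trace}, $\norm{(g-P_{[0,M]}g)|_Y}\le CM^{-1/4}\norm c$.
\end{proof}

The next lemma is our substitute for analyticity.

\begin{lem}[Propagation of smallness]\label{remez}
Let $S\subset J$ be intervals with $|S|\ge s$ and $|J|\le L$. There is $C_*=C_*(s,L,p_0,p_1)\ge1$ such that for all $l\ge1$ and $g\in\mathcal D(A^l)$
\[
\sup_J|g|\le C_*^{\,l}\,\Theta,\qquad\Theta=\norm g_{L^2(S)}+\frac{\norm{A^lg}_{L^2(J)}}{(2l)!}.
\]
\end{lem}

\begin{proof}
We may assume $|S|=s$. Let $S'$ be the middle third of $S$, and $t_0=s/(3\sqrt{p_1})$. Finite speed of propagation gives $\norm{\cos(t\sqrt A)h}_{L^2(S')}\le\norm h_{L^2(S)}$ for $|t|\le t_0$. By Taylor's formula
\[
\sum_{j<l}\frac{(-t^2)^j}{(2j)!}A^jg=\cos(t\sqrt A)g-(-1)^l\int_0^t\frac{(t-t')^{2l-1}}{(2l-1)!}\cos(t'\sqrt A)A^lg\,dt' .
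\]
So the left side, an $L^2(S')$-valued polynomial of degree less than $2l$, is bounded by $C^l\Theta$ on $[-t_0,t_0]$. By Bernstein's growth estimate for polynomials and Cauchy's inequalities, its coefficients are bounded by $C^l\Theta$ with a larger $C$. Hence $\norm{A^jg}_{L^2(S')}\le C^l(2j)!\,\Theta$ for $j\le l$.

Fix $y\in S'$. By \eqref{loc},
\[
b_j:=|A^jg(y)|+|p(A^jg)'(y)|\le C^l(2j+2)!\,\Theta\qquad(j<l).
\]
Integrating the equations $(p(A^jg)')'=-A^{j+1}g$ successively from $y$, we obtain
\[
\sup_J|g|\le\sum_{j<l}\frac{C^{2j+1}}{(2j)!}\,b_j+\frac{C^{2l}}{(2l-1)!}\norm{A^lg}_{L^1(J)}\le C_*^{\,l}\,\Theta.\qedhere
\]
\end{proof}

Finally, let $u,v$ be real solutions of $\tau u=\lambda u$ with $p(uv'-u'v)=1$. For $f\in H^1$ put $\alpha=p(fv'-f'v)$ and $\beta=p(uf'-u'f)$. Then
\begin{equation}\label{voc}
f=\alpha u+\beta v,\qquad\alpha'=v\,(A-\lambda)f,\qquad\beta'=-u\,(A-\lambda)f .
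\end{equation}
The last two identities hold for $f\in\mathcal D(A)$, and in the sense of distributions when $(A-\lambda)f$ is a locally finite measure. If $u,v$ are bounded, then so are $pu',pv'$ by \eqref{loc}, and $\norm\alpha+\norm\beta\le C\norm f_{H^1}$. In that case $\lambda$ is not an eigenvalue of $A$, since for an eigenfunction $\alpha$ and $\beta$ would be constants in $L^2$.

\section{Landau's necessary density conditions}

Let $N(E,I)$ be the number of Dirichlet eigenvalues on $I$ that lie in $E$.

\begin{prop}\label{nec}
Let $X$ be separated and $\Lambda\subset[0,M]$ a Borel set. Let $\Gamma\subset U\subset(-\infty,M)$ with $\Gamma$ compact and $U$ open. The following hold for all bounded intervals $I$.

(i) If $X$ is a set of sampling for $PW_\Lambda(A)$, then
\[
\#(X\cap I)\ge N(\Gamma,I)-C_1\int_Ik_{U\setminus\Lambda}(x,x)\,dx-C_2 .
\]

(ii) If $X$ is a set of interpolation for $PW_\Lambda(A)$, then
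\[
\#(X\cap I)\le N(U,I)+C_1\sum_{x\in X\cap I}k_{\Lambda\setminus\Gamma}(x,x)+C_2 .
\]
Here $C_1$ depends only on $p_0,p_1,M$, the separation, and the lower sampling or Riesz bound. The constant $C_2$ depends in addition on $\Gamma$ and $U$.
\end{prop}

\begin{proof}
Let $A_I$ be the Dirichlet operator on $I$, and extend functions on $I$ by zero. Choose $\phi\in C_c(U)$ with $\phi=1$ on $\Gamma$. Given $\eta>0$, approximate $\phi$ on $[0,\infty)$ within $\eta$ by a polynomial in $(1+\lambda)^{-1}$, of degree $l$ say.

Let $V$ consist of the $f\in L^2(I)$ for which $Bf,\dots,B^lf$ vanish at both endpoints of $I$. It has codimension at most $2l$. Outside $I$ the function $Bf$ is a multiple of $\psi_\pm$, so it vanishes there. By induction $B^jf=(1+A_I)^{-j}f$ for $j\le l$, and therefore
\begin{equation}\label{approx}
\norm{\phi(A)f-\phi(A_I)f}\le2\eta\norm f\qquad(f\in V).
\end{equation}
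We also use that an operator $T$ has norm at most $\eta$ on a subspace of codimension at most $\eta^{-2}\norm T_{HS}^2$. We take $C_1=\eta^{-2}$ and $C_2=2l+2$.

(i) The operator $P_{U\setminus\Lambda}$ on $L^2(I)$ has squared Hilbert--Schmidt norm $\int_Ik_{U\setminus\Lambda}(x,x)\,dx$. If the inequality fails, there is thus a unit vector $f\in V$ in the range of $c_\Gamma(A_I)$ with $f|_X=0$ and $\norm{P_{U\setminus\Lambda}f}\le\eta$. By \eqref{approx}, $\norm{f-P_Uf}\le\norm{f-\phi(A)f}\le2\eta$. Hence $\norm{f-P_\Lambda f}\le3\eta$. Since $a[f]\le M$, \eqref{trace} gives
\[
\norm{(P_\Lambda f)|_X}^2=\norm{(f-P_\Lambda f)|_X}^2\le C\eta,\qquad\norm{P_\Lambda f}\ge1-3\eta .
\]
For small $\eta$ this contradicts the sampling inequality.

(ii) If the inequality fails, there is a unit vector $c\in\ell^2(X\cap I)$ with the following properties: $\norm{P_{\Lambda\setminus\Gamma}\mu_c}\le\eta$; the function $f=B\mu_c$ vanishes at the endpoints of $I$, and hence outside $I$; $f\in V$; and $c_U(A_I)f=0$. By \eqref{approx},
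\[
\norm{P_\Gamma\mu_c}\le(1+M)\norm{\phi(A)f}\le C\eta .
\]
Thus $\norm{P_\Lambda\mu_c}\le C\eta$, which is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of the necessary conditions in Theorem~\ref{main}]
Let $\Lambda=[0,\Omega]$. In (i) take $\Gamma=[0,\lambda]$ and $U=(-1,\Omega)$. In (ii) take $\Gamma=\Lambda$ and $U=(-1,\lambda)$. The kernel terms vanish, and we obtain
\begin{equation}\label{bdd}
\begin{aligned}
\#(X\cap I)&\ge N_\lambda(I)-C&&\text{for sampling and }\lambda<\Omega,\\
\#(X\cap I)&\le N_\lambda(I)+C&&\text{for interpolation and }\lambda>\Omega .
\end{aligned}
\end{equation}
Now let $\lambda\to\Omega$ and use Lemma~\ref{cont}.
\end{proof}

\section{Beurling's sufficient density conditions}

\subsection{Fundamental lemmas}
Fix a large integer $n$, a point $x_0$, and one of the two weights
\[
w_\pm(x)=e^{\pm|x-x_0|/n^2}.
\]
For $w=w_\pm$ let $\cH=\{B^n(wF):F\in L^2\}$, with norm $\norm{B^n(wF)}_\cH=\norm F$. Its reproducing kernel $K$ is the kernel of $B^nw^2B^n$, and is totally positive. Compactly supported measures act on $\cH$, and the dual inner product is
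\[
(\mu,\nu)=\ip{wB^n\mu,wB^n\nu}=\iint K\,d\mu\,d\nu .
\]
It is positive definite, since $B$ is injective. We identify a point $x$ with $\delta_x$.

For a family $Y$ of measures, let $(\mu,\nu)_Y$ be the inner product of the components of $\mu$ and $\nu$ orthogonal to $Y$. Put
\[
d(\mu,Y)=(\mu,\mu)_Y^{1/2}=\max\Big\{\int g\,d\mu:\ \norm g_\cH\le1,\ \int g\,d\nu=0\text{ for all }\nu\in Y\Big\}.
\]
For a set $Y$ of points, $d(x,Y)$ is the error of optimal interpolation at $x$.

For nonzero positive measures with compact support, write $\mu<\nu$ if $x<y$ for $\mu\otimes\nu$-almost all $(x,y)$. A \emph{chain} is a locally finite family of such measures that is totally ordered by $<$.

\begin{lem}[Sign rule]\label{sign}
Let $Y$ be a chain, and let $\mu_1<\dots<\mu_m$ and $\nu_1<\dots<\nu_m$ be comparable under $<$ with all elements of $Y$. Let $\sigma(\mu)=\pm1$ change its sign exactly when $\mu$ passes an element of $Y$. Then
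\[
\det\big(\sigma(\mu_i)\sigma(\nu_j)(\mu_i,\nu_j)_Y\big)_{i,j}\ge0 .
\]
\end{lem}

\begin{lem}[Comparison principle]\label{comp}
Let $Y\cup\{\mu\}$ and $Y'\cup\{\mu\}$ be chains with $\mu\notin Y\cup Y'$. On each side of $\mu$, number the elements of $Y$ and of $Y'$ outwards. Assume that whenever $Y'$ has an $i$-th element, $Y$ has an $i$-th element that equals it or lies between it and $\mu$. Then $d(\mu,Y)\le d(\mu,Y')$.
\end{lem}

Now let $\lambda>0$ and $\rho=(1+\lambda)^{-1}$. Fix a nontrivial real solution of $\tau u=\lambda u$, with zero set $Z$ and consecutive nodal intervals $I_j$. Let $u_j$ be the restriction of $|u|$ to $I_j$, normalized in $L^2$. The measures $u_j\,dx$ form a chain.

\begin{lem}[Exact rates]\label{rate}
(i) For $w=w_+$ we have $d(y,Z)\le C\rho^nw(y)$ for all $y$.

(ii) For $w=w_-$ we have $d(u_j,\{u_i:i\ne j\})\ge C^{-1}\rho^n\inf_{I_j}w$ for all $j$.
\end{lem}

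\begin{lem}[Minimum principle]\label{dip}
Let $w=w_-$. Let $Y$ be a finite set of points, $y\notin Y$, and $g(x)=(x,y)_Y$. If $x_0-1\le y_1<x_0<y_2\le x_0+1$ and $Y\cap[y_1,y_2]=\emptyset$, then
\[
|g(x_0)|\ge C^{-1}\min(|g(y_1)|,|g(y_2)|).
\]
\end{lem}

These lemmas are proved in Section~6.

\subsection{Proof of the sufficient condition for sampling}
Assume $D_\Omega^-(X)>1$. By Lemma~\ref{cont} there are $\lambda>\Omega$, $\epsilon>0$ and an integer $M$ such that
\begin{equation}\label{more}
\#(X\cap I)\ge\#(Z\cap I)+\epsilon|I|-M\qquad\text{for all bounded intervals }I.
\end{equation}
Fix $L\ge(3M+2)/\epsilon$. Let $J$ be a closed interval of length $L$ with center $x_0$, and take $w=w_+$.

\textbf{Step 1: Rearranging the points in $J$.} Put $X'=X\setminus J$. Let $W$ consist of $Z\cap J$ and of $M$ further points on each side of $J$, chosen closer to $J$ than all points of $(X\cup Z)\setminus J$. With $m=\#W$, \eqref{more} gives $\#(X\cap J)\ge m+2$.

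Again by \eqref{more}, on either side of $J$ the $i$-th point of $X'$ is at least as close to $J$ as the $(i+M)$-th point of $Z\setminus J$. So Lemma~\ref{comp} applies to $X'\cup W$ and $Z$ at every $y\in J\setminus Z$. With Lemma~\ref{rate}(i) we get
\begin{equation}\label{step1}
d(y,X'\cup W)\le C\rho^n\qquad(y\in J).
\end{equation}
For $y\in Z\cap J$ the left side is zero.

\textbf{Step 2: One gap of $X$ is good.} Choose $m+1$ consecutive open gaps of $X$ inside $J$, and arbitrary points $y_0<\dots<y_m$, one in each gap. These points and $W$ lie in a single gap of $X'$. By Lemma~\ref{sign}, the $m\times(m+1)$ matrix $T=\big((z,y_i)_{X'}\big)_{z\in W,\,0\le i\le m}$ is totally positive.

There is a unit vector $c$ with $Tc=0$ and $(-1)^ic_i\ge0$ for all $i$. Otherwise, by separation of convex sets, there would be $b\in\br^m$ with $(-1)^i(T^tb)_i>0$ for all $i$. Then $T^tb$ would have $m$ sign changes, while $b$ has at most $m-1$.

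Let $\mu=\sum c_i\delta_{y_i}$. The equation $Tc=0$ says that the component of $\mu$ orthogonal to $X'$ is also orthogonal to $W$. By \eqref{step1},
\[
d(\mu,X)\le d(\mu,X')=d(\mu,X'\cup W)\le C\sqrt{m+1}\,\rho^n .
\]
On the other hand, Lemma~\ref{sign} gives $c_ic_j(y_i,y_j)_X\ge0$ for all $i,j$. Hence
\[
d(\mu,X)^2\ge\sum_ic_i^2\,d(y_i,X)^2\ge\min_id(y_i,X)^2 .
\]
The $y_i$ were arbitrary, and $m$ is bounded in terms of $L$. So there is a gap $S_J\subset J$ of $X$ with $d(y,X)\le C\rho^n$ for \emph{all} $y\in S_J$.

\textbf{Step 3: Summation.} Tile $\br$ by intervals $J$ of length $L$ with centers $x_J$, and let $E=\bigcup S_J$. If $g\in\mathcal D(A^n)$ vanishes on $X$, Step 2 gives
\[
\sup_{S_J}|g|\le C\rho^n\norm{e^{-|\cdot-x_J|/n^2}(1+A)^ng}.
\]
Since $\sum_Je^{-2|x-x_J|/n^2}\le Cn^2$, it follows that
\[
\norm g_{L^2(E)}\le Cn\rho^n\norm{(1+A)^ng}.
\]

Let $f\in\PW$. By Lemma~\ref{corr} there is $h\in\mathcal D(A^n)$ with $h|_X=f|_X$ and $\norm{(1+A)^nh}\le C^n\norm{f|_X}$. Taking $g=f-h$, we find
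\[
\norm f_{L^2(E)}\le C^n\norm{f|_X}+Cn\Big(\frac{1+\Omega}{1+\lambda}\Big)^n\norm f .
\]
The set $E$ depends on $n$, but each $|S_J|$ is at least the separation constant of $X$. So Lemma~\ref{remez}, squared and summed over $J$, gives with a constant independent of $n$
\[
\norm f\le C^l\Big(\norm f_{L^2(E)}+\frac{\Omega^l}{(2l)!}\norm f\Big).
\]
Choose first $l$ and then $n$ so large that the terms with $\norm f$ on the right add up to at most $\frac12\norm f$. This yields the lower sampling bound. \qed

\subsection{Proof of the sufficient condition for interpolation}
Assume $D_\Omega^+(X)<1$. By Lemma~\ref{cont} there are $0<\lambda<\Omega$, $\epsilon>0$ and an integer $M$ such that
\begin{equation}\label{less}
\#(X\cap I)<\#(Z\cap I)-\epsilon|I|+M\qquad\text{for all bounded intervals }I.
\end{equation}
In view of Lemma~\ref{corr} we may assume that $X$ is finite, provided that our constants depend on $X$ only through $\epsilon$, $M$ and a separation constant $s\le1$. Fix $x_0\in X$ and take $w=w_-$.

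\textbf{Step 1: A function that vanishes on $X$ and is large near $x_0$.} Let $J\ni x_0$ be the closure of $m$ consecutive nodal intervals, numbered $I_1,\dots,I_m$. We fix $m$ so large that necessarily $\epsilon|J|\ge3M+1$. Form $X'$ by deleting from $X$ the points in $J$ and the $M$ nearest points on each side of $J$, as far as they exist. By \eqref{less}, fewer than $m$ points are deleted.

Also by \eqref{less}, the $i$-th point of $X'$ to the right of $J$ lies beyond $I_{m+i}$, and similarly on the left. Lemmas~\ref{comp} and~\ref{rate}(ii) give, for $1\le j\le m$,
\[
d\big(u_j,\ X'\cup\{u_i:1\le i\le m,\ i\ne j\}\big)\ge d(u_j,\{u_i:i\ne j\})\ge C^{-1}\rho^n .
\]
Hence there are $g_1,\dots,g_m\in\cH$ with $g_j|_{X'}=0$, $\norm{g_j}_\cH\le C\rho^{-n}$, and $\ip{g_j,u_i}=\delta_{ij}$ for $1\le i,j\le m$. Some combination $\sum c_jg_j$ with $\max|c_j|=1$ vanishes at the deleted points too, and its norm in $L^2(J)$ is at least $1$. Therefore
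\[
d(y,X)\ge C^{-1}\rho^n\qquad\text{for some }y\in J .
\]

\textbf{Step 2: Lagrange functions.} Let $Y=X\setminus\{x_0\}$ and $g(x)=(x,y)_Y/d(y,Y)$. Then $\norm g_\cH=1$, $g|_Y=0$, and $g(y)=d(y,Y)\ge C^{-1}\rho^n$. Since $w\le1$, we also have $\norm{A^lg}\le1$ for $l\le n$.

Apply Lemma~\ref{remez} on the $1$-neighborhood of $J$, with $S$ equal to either of $(x_0-s/2,x_0)$ and $(x_0,x_0+s/2)$. It gives
\[
C^{-1}\rho^n\le C_*^{\,l}\Big(\sup_S|g|+\frac1{(2l)!}\Big).
\]
Fix $\vartheta\in(0,1)$ so small that $R:=C_*^\vartheta(1+\lambda)<1+\Omega$, and take $l=\lceil\vartheta n\rceil$. For large $n$ the factorial term is negligible, so $\sup_S|g|\ge C^{-1}R^{-n}$ for both choices of $S$. By Lemma~\ref{dip}, $|g(x_0)|\ge C^{-1}R^{-n}$.

Dividing by $g(x_0)$, we obtain for every $x\in X$ a function
\[
\ell_x=B^n\big(e^{-|\cdot-x|/n^2}F_x\big),\qquad\norm{F_x}\le CR^n,
\]
that equals $1$ at $x$ and $0$ at the other points of $X$.

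\textbf{Step 3: Summation.} The function $g=\sum c_x\ell_x$ interpolates $c$, and the Cauchy--Schwarz inequality gives $\norm{(1+A)^ng}\le CnR^n\norm c$. By \eqref{trace},
\[
\norm{(g-P_{[0,\Omega]}g)|_X}\le C\norm{g-P_{[0,\Omega]}g}_{H^1}\le Cn\Big(\frac R{1+\Omega}\Big)^n\norm c .
\]
For a large fixed $n$ this is at most $\frac12\norm c$, and Lemma~\ref{corr} applies. \qed

\section{Sign and growth properties of the kernel}

\begin{proof}[Proof of the sign rule, Lemma~\ref{sign}]
Integrating the minors of $K$ shows that $\det((\xi_i,\zeta_j))\ge0$ for any two increasingly ordered chains $(\xi_i)$, $(\zeta_j)$ of the same finite length. Let $Y$ be finite. Its elements are mutually singular, so its Gram determinant is positive.

Consider the matrix of inner products with rows $Y,\mu_1,\dots,\mu_m$ and columns $Y,\nu_1,\dots,\nu_m$. By the Schur complement formula, its determinant is the Gram determinant of $Y$ times $\det((\mu_i,\nu_j)_Y)$. Sorting the rows and the columns increasingly multiplies the determinant by $\prod_i\sigma(\mu_i)\sigma(\nu_i)$ and makes it nonnegative.

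For infinite $Y$, exhaust $Y$ by finite sections. The corresponding orthogonal projections converge strongly.
\end{proof}

\begin{proof}[Proof of the comparison principle, Lemma~\ref{comp}]
First let $Y_0$ be a chain, and let $\mu<\nu<\nu'$ be comparable with its elements. Write $[\xi,\zeta]=\sigma(\xi)\sigma(\zeta)(\xi,\zeta)_{Y_0}$, which is nonnegative by Lemma~\ref{sign}. The minor with rows $\mu,\nu$ and columns $\nu,\nu'$, followed by the Cauchy--Schwarz inequality, gives
\[
[\mu,\nu']\,[\nu,\nu]\le[\mu,\nu]\,[\nu,\nu']\le[\mu,\nu]\,[\nu,\nu]^{1/2}[\nu',\nu']^{1/2}.
\]
For finite $Y_0$ we have $[\nu,\nu],[\nu',\nu']>0$, and
\[
d(\mu,Y_0\cup\{\nu\})^2=[\mu,\mu]-\frac{[\mu,\nu]^2}{[\nu,\nu]}\le[\mu,\mu]-\frac{[\mu,\nu']^2}{[\nu',\nu']}=d(\mu,Y_0\cup\{\nu'\})^2 .
\]
The case $\nu'<\nu<\mu$ is symmetric.

Now let $Y'$ be finite. Discard the elements of $Y$ that have no partner in $Y'$. Replace the others by their partners one at a time, beginning with the outermost on each side. All intermediate families are chains, and no step decreases $d(\mu,\cdot)$. For infinite $Y'$, pass to the limit along finite sections.
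\end{proof}

\begin{proof}[Proof of the exact rates, Lemma~\ref{rate}]
In both parts let $T=w_-Bw_-^{-1}$. By \eqref{ct}, $\norm{T-B}_{L^2\to H^1}\le Cn^{-2}$. For $h_0\ne0$ put $h_j=T^jh_0$ and $r_j=\norm{h_{j+1}}/\norm{h_j}$. Since $\norm{T-T^*}\le Cn^{-2}$,
\[
\norm{h_{j+1}}^2=\ip{h_j,T^*h_{j+1}}\le\norm{h_j}\big(\norm{h_{j+2}}+Cn^{-2}\norm{h_{j+1}}\big).
\]
Thus $r_j\le r_{j+1}+Cn^{-2}$, and
\begin{equation}\label{ratio}
r_0-C/n\le r_j\le r_{n-1}+C/n\qquad(0\le j<n).
\end{equation}

(i) Let $g=B^n(w_+F)$ vanish on $Z$, and take $h_0=F$. Then $h_n=g/w_+$ vanishes on $Z$. By \eqref{ground} and \eqref{ct},
\[
\rho^{-1}\norm{h_n}^2\le\norm{h_n}_{H^1}^2\le\norm{h_{n-1}}\norm{h_n}+Cn^{-2}\norm{h_{n-1}}^2 .
\]
Hence $r_{n-1}\le\rho+Cn^{-2}$. By \eqref{ratio}, $\norm{h_{n-1}}\le(\rho+C/n)^{n-1}\norm F\le C\rho^n\norm F$. Finally $\sup|h_n|\le C\norm{h_n}_{H^1}\le C\norm{h_{n-1}}$.

(ii) Let $\nu=\sum c_iu_i$ be a finite sum with $c_j=1$, and take $h_0=w_-\nu\in H^1$. Integration by parts on each nodal interval gives
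\[
a[h_0]=\lambda\norm{h_0}^2+\int p\,(w_-')^2\nu^2\le(\lambda+Cn^{-2})\norm{h_0}^2 .
\]
Since $\norm{h_0}^4\le\norm{h_0}_{H^1}^2\ip{Bh_0,h_0}$, it follows that $r_0\ge\rho-Cn^{-2}$. By \eqref{ratio},
\[
(\nu,\nu)^{1/2}=\norm{h_n}\ge C^{-1}\rho^n\norm{w_-\nu}\ge C^{-1}\rho^n\inf_{I_j}w_- .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the minimum principle, Lemma~\ref{dip}]
By Lemma~\ref{sign}, $g$ does not change sign on $[y_1,y_2]$. After multiplication by $\pm1$ we have $g\ge0$ there. Let $\psi$ solve $\tau\psi=-\psi$ with $\psi(x_0)=1$ and $p\psi'(x_0)=0$. Then $\psi\ge1$ on $\br$, and $\psi\le C$ on $[y_1,y_2]$. It suffices to rule out that
\begin{equation}\label{dipeq}
g(x_0)<\min_{i=1,2}g(y_i)/\psi(y_i).
\end{equation}

Let $m=\#Y$. We have $g=\int K(\cdot,z)\,d\mu(z)$ with $\mu$ supported on $Y\cup\{y\}$. The Gram matrix of $Y$ is invertible. So by a small change of $\mu$ on $Y$ we obtain a function $\tilde g$ that is negative at the nearest point of $Y$ on each side of $x_0$, and alternates strictly in sign along $Y$ from there outwards. If \eqref{dipeq} holds, we can arrange that it also holds for $\tilde g$, with $\tilde g(y_i)>0$.

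The quotient $\tilde g/\psi$ tends to $0$ at $\pm\infty$. Its $m+4$ increments between $-\infty$, the points of $Y\cup\{y_1,x_0,y_2\}$, and $+\infty$ alternate strictly in sign. Since
\[
\big(p\psi^2(\tilde g/\psi)'\big)'=-\psi\,(1+A)\tilde g,
\]
the function $(1+A)\tilde g$ has at least $m+2$ sign changes. But it is the image of a measure with at most $m+1$ atoms under the totally positive kernel of $B^{n-1}w^2B^n$. It therefore has at most $m$ sign changes, a contradiction.
\end{proof}

\section{Local bandwidth and critical density}

\subsection{Proof of Theorem~\ref{local}}
(i) Let $r(x)=\int_0^1\sqrt{p(x+h)}\,dh$. By \eqref{so} and dominated convergence in $h$, we have $\int_I(|r-\sqrt p|+|r'|)=o(|I|)$, uniformly as $|I|\to\infty$. For a solution of $\tau u=\lambda u$, the angle defined by $\tan\theta=\sqrt\lambda\,ru/(pu')$ satisfies
\[
\theta'=\sqrt\lambda\Big(\frac rp\cos^2\theta+\frac1r\sin^2\theta\Big)+\frac{r'}r\sin\theta\cos\theta=\sqrt{\lambda/p}+O(|r-\sqrt p|+|r'|).
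\]
The zeros of $u$ are the points where $\theta$ passes a multiple of $\pi$, and it does so only upwards. Hence
\begin{equation}\label{weyl}
N_\lambda(I)=\frac{\lambda^{1/2}}\pi\mu_p(I)+o(|I|),
\end{equation}
which proves (i).

(ii) The hypothesis implies \eqref{so}. For a solution of $\tau u=\lambda u$, the logarithmic derivative of $\lambda u^2+(pu')^2/p_\pm$ is $O(|1/p-1/p_\pm|)$. So the fundamental solutions are bounded, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

If $f$ has spectrum in $[\lambda-\epsilon,\lambda+\epsilon]$, then \eqref{voc} gives
\[
\norm f_\infty^2\le C(\norm\alpha\norm{\alpha'}+\norm\beta\norm{\beta'})\le C\epsilon\norm f^2 .
\]
Thus the measures $E\mapsto k_E(x,x)$ have densities that are bounded on compact subsets of $(0,\infty)$, uniformly in $x$. Also $k_{[0,\epsilon]}(x,x)\le C\sqrt\epsilon$, by $\norm f_\infty^2\le\norm f\norm{f'}$. It follows that
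\begin{equation}\label{ac}
\sup_xk_E(x,x)\to0\qquad\text{as }|E|\to0,\ E\subset[0,M].
\end{equation}

Let $\Lambda$ be bounded. Choose a finite union $\Gamma$ of compact intervals and a finite union $U\supset\Gamma$ of open intervals with $|\Gamma\triangle\Lambda|+|U\setminus\Gamma|<\epsilon$. Insert \eqref{weyl} in Proposition~\ref{nec}, divide by $\mu_p(I)$, and let $|I|\to\infty$. Then let $\epsilon\to0$, using \eqref{ac} and the independence of $C_1$ from $\Gamma$ and $U$. This gives both inequalities.

A set of sampling for an unbounded $\Lambda$ is one for every $\Lambda\cap[0,M]$, and we let $M\to\infty$. \qed

\subsection{Examples}\label{sec:ex}
1. \emph{The local bandwidth can give the wrong density.} Let $p$ have period $3$, with $p=1$ on $[0,1)$ and $p=4$ on $[1,3)$. A period has $\mu_p$-measure $2$. With $\omega=\Omega^{1/2}$, the monodromy matrix has trace $2\cos^2\omega-\frac52\sin^2\omega$. The first gap thus consists of the $\omega\in(0,\pi)$ with $\sin^2\omega>8/9$, an interval around $\pi/2$. There $N_\Omega(I)=\frac12\mu_p(I)+O(1)$.

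By Theorem~\ref{main}, the critical value of $D_p^\pm$ is $1/2$ throughout the gap, and not $\omega/\pi$. For $\omega<\pi/2$ in the gap, conjecture (b) fails. For $\omega>\pi/2$ in the gap, there are sets of sampling with $D_p^-(X)<\omega/\pi$.

2. \emph{Neither bound in \eqref{ell} can be omitted.} Let $p=1$ outside intervals $J_j$ whose mutual distances tend to infinity. Each $J_j$ consists of a core and two flanks, in one of two ways:
\begin{itemize}
\item a core of length $1$ with $p=1$, and flanks of length $j^{-2}$ with $p=j^{-3}$;
\item a core of length $j$ with $p=j^3$, and flanks of length $1$ with $p=1$.
\end{itemize}
In both cases $N_\Omega(J_j)$ is bounded. So $X=s\bz\setminus\bigcup J_j$ has arbitrarily large $D_\Omega^-(X)$ when $s$ is small.

Let $f_j$ be $1$ on the core, linear on the flanks, and $0$ outside $J_j$. Then $f_j|_X=0$ and $a[f_j]=o(\norm{f_j}^2)$. Hence $h_j=f_j-P_{[0,\Omega]}f_j$ satisfies $\norm{h_j}^2+a[h_j]=o(\norm{f_j}^2)$. By \eqref{trace} on the region where $p=1$, the samples of $P_{[0,\Omega]}f_j$ have norm $o(\norm{f_j})$. So $X$ is not a set of sampling.

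\section{Riesz bases of reproducing kernels}

\subsection{Existence}
We prove a more general criterion.

\begin{prop}\label{crit}
Let $u,v$ be bounded real solutions of $\tau u=\Omega u$ with $p(uv'-u'v)=1$. Assume that $b(x)=\int_0^xuv$ is bounded. Then the zero set $Z$ of $u$ is a set of sampling and of interpolation for $\PW$.
\end{prop}

Put $T=A-\Omega$. With $\alpha,\beta$ as in \eqref{voc}, define for $f\in H^1$
\[
Q[f]=\norm{\alpha u}^2-\norm{\beta v}^2,\qquad\cE=\norm{|T|^{1/2}f}^2 .
\]

\begin{lem}\label{rellich}
If $f\in H^1$ has spectrum in $[0,\Omega]$ or in $[\Omega,\infty)$, then $|Q[f]|\le C\cE^{1/2}\norm f_{H^1}$.
\end{lem}

\begin{proof}
Since $\Omega$ is not an eigenvalue, we may assume by density that the spectrum of $f$ is compact and avoids $\Omega$. Replace $f$ by $e^{tT}f$, with $t$ in the half-line on which this decays. Denote $\partial_t$ by a dot, and put $h=Tf=\dot\alpha u+\dot\beta v$. By \eqref{voc},
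\[
0=\int(\alpha\beta)'=\int h(\beta v-\alpha u)=-\tfrac12\dot Q+\int b'\,(\dot\alpha\beta-\alpha\dot\beta),
\qquad(\dot\alpha\beta-\alpha\dot\beta)'=f\dot h-h^2 .
\]
Integration by parts gives
\[
\tfrac12\dot Q=2\int bh^2-\frac d{dt}\int bfh .
\]
Integrate in $t$ and use $\int\norm{Te^{tT}f}^2dt=\cE/2$. For the original $f$ we obtain
\[
\tfrac12|Q[f]|\le\norm b_\infty\cE+|\ip{Tf,bf}|\le C\cE+C\cE^{1/2}\norm{bf}_{H^1}.
\]
As $b$ and $b'$ are bounded and $\cE^{1/2}\le C\norm f_{H^1}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
\emph{Sampling.} Let $f\in\PW$ with $\norm f=1$, and put $\eta=\norm{f|_Z}\le C$. Choose $g$ with $g|_Z=f|_Z$ and $\norm g_{H^1}\le C\eta$. Applying \eqref{ground} to $f-g$ gives $\cE=\Omega\norm f^2-a[f]\le C\eta$. Hence $\norm{Tf}^2\le\Omega\cE\le C\eta$.

On $Z$ we have $\beta=-pu'f$, and $Z$ has bounded gaps. So
\[
\norm\beta\le C(\norm{\beta|_Z}+\norm{\beta'})\le C\eta^{1/2}.
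\]
Lemma~\ref{rellich} now gives $\norm{\alpha u}^2\le C\eta^{1/2}$. Therefore $1\le\norm{\alpha u}+\norm{\beta v}\le C\eta^{1/4}$, and $\eta$ is bounded below.

\emph{Interpolation.} By the first part, the restriction map to $\ell^2(Z)$ has closed range. Let $c$ be orthogonal to this range, so that $P_{[0,\Omega]}\mu_c=0$. For $\epsilon>0$ let $f\in H^1$ be the solution of $(T+\epsilon)f=\mu_c$ with spectrum in $[\Omega,\infty)$.

Since $u\mu_c=0$, \eqref{voc} gives $\beta'=\epsilon uf$ and $\alpha'=v\mu_c-\epsilon vf$. In particular $\beta\in H^1$, and $f=\beta v$ on $Z$. Thus
\[
\cE+\epsilon\norm f^2=\ip{\mu_c,f}=\ip{\alpha'+\epsilon vf,\beta}=\epsilon\int f(\beta v-\alpha u)=-\epsilon Q[f].
\]
By Lemma~\ref{rellich}, the right side is at most $C\epsilon\cE^{1/2}(\norm f+\cE^{1/2})\le\frac\epsilon2\norm f^2+C\epsilon\cE$. For small $\epsilon$ this forces $f=0$, and hence $c=0$.
\end{proof}

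\begin{proof}[Proof of Theorem~\ref{riesz}(i)]
By variation of constants, every real solution $u\ne0$ agrees on $\br^\pm$ with a solution $u_\pm\ne0$ of $-p_\pm u''=\Omega u$, up to an error $O\big(\int_{\pm t>|x|}|1/p-1/p_\pm|\,dt\big)$. This error is bounded and integrable.

The mean values of $u_+v_+$ and of $u_-v_-$ define two inner products on the two-dimensional space of real solutions. Choose a basis $u,v$ that is orthogonal for both, and normalize its Wronskian. On each half-line, $uv$ is then the sum of a periodic function with mean zero and an integrable function. So Proposition~\ref{crit} applies.
\end{proof}

\subsection{Nonexistence}
Let $q=1+\epsilon\cos2x$ with small $\epsilon>0$. For $\epsilon=0$, the number $1$ is a double antiperiodic eigenvalue on $[0,\pi]$, with eigenfunctions $\cos x$ and $\sin x$. First order perturbation theory shows that $A_q$ has an open first gap $(\lambda_-,\lambda_+)$, with $\lambda_\pm=1\pm\epsilon/2+O(\epsilon^2)$.

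Call a set \emph{$j$-good} for $\PW$ if it is $1/j$-separated and if $\norm{f|_X}\ge\norm f/j$ and $\norm{P_{[0,\Omega]}\mu_c}\ge\norm c/j$ hold for all $f\in\PW$ and all finitely supported $c$.

\begin{lem}\label{edge}
For every $j$ there are $\Omega\in(\lambda_+,\lambda_++1/j)$ and $R>0$ with the following property. If $\frac14\le p\le4$, and $p=q$ on an interval of length $R$, then $\PW$ has no $j$-good set.
\end{lem}

\begin{proof}
Let $\Pi=c_{[0,\lambda_-]}(A_q)$. Because of the gap, $\Pi$ is a smooth function of $A_q$, so its kernel decays rapidly by \eqref{fp}. Let $X$ be $1/j$-separated, and let $c^t$ be the restriction of $c$ to $[t,t+L]$. Then $L^{-1}\int\norm{c^t}^2dt=\norm c^2$, and
\[
\frac1L\int\norm{\Pi\mu_{c^t}}^2dt=\sum_{x,y}c_xc_y\Pi(x,y)\Big(1-\frac{|x-y|}L\Big)_+ .
\]
By Schur's test we can fix $L=L(j,q)$ so large that
\begin{equation}\label{avg}
\frac1L\int\norm{\Pi\mu_{c^t}}^2dt\le\norm{\Pi\mu_c}^2+\frac{\norm c^2}{4j^2}.
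\end{equation}

For $\Omega>\lambda_+$ choose $\phi\in C_c^\infty$ with $0\le\phi\le1$, $\phi=1$ on $[0,\Omega]$, and $\phi=0$ beyond $2\Omega-\lambda_+$. Then
\[
0\le\phi(A_q)-\Pi\le c_{[\lambda_+,2\Omega-\lambda_+]}(A_q).
\]
The diagonal of the kernel on the right is continuous and periodic. It decreases to $0$ as $\Omega\downarrow\lambda_+$, because $\lambda_+$ is not an eigenvalue, and by Dini's theorem it does so uniformly.

Each $\mu_{c^t}$ has at most $jL+1$ atoms. Using \eqref{fp}, we can therefore fix first $\Omega$ and then $R_0$ so that
\[
\norm{c_{[0,\Omega]}(A_p)\mu_{c^t}}^2\le\ip{\phi(A_p)\mu_{c^t},\mu_{c^t}}\le\norm{\Pi\mu_{c^t}}^2+\frac{\norm{c^t}^2}{2j^2}
\]
whenever $c$ is supported in an interval $I$ and $p=q$ on the $R_0$-neighborhood of $I$.

Suppose that $X$ is $j$-good. Then $\norm{\Pi\mu_{c^t}}^2\ge\norm{c^t}^2/(2j^2)$, and \eqref{avg} gives $\norm{\Pi\mu_c}\ge\norm c/(2j)$. So $X\cap I$ is a set of interpolation for $PW_{[0,\lambda_-]}(A_q)$, with constants independent of $I$. Apply \eqref{bdd} to $A_q$ with a value in the gap, and to $A_p$ with $\lambda\in(\lambda_+,\Omega)$. Since $p=q$ on $I$, we get
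\[
\kappa(\lambda)|I|-C\le\#(X\cap I)\le|I|/\pi+C,
\]
where $\kappa$ belongs to $q$, and $C$ is independent of $p$, $X$ and $I$. As $\kappa(\lambda)>1/\pi$, this is impossible for long $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}(ii)]
For all large $j$, apply Lemma~\ref{edge} to $q_j=1+j^{-1}\cos2x$ and obtain $\Omega_j$ and $R_j$. Note that $\Omega_j\to1$. Choose smooth cutoffs $0\le\chi_j\le1$ with disjoint compact supports, with derivatives of each order bounded uniformly in $j$, and with $\chi_j=1$ on an interval of length $R_j$. Put
\[
p=1+\sum_j\chi_j\,(q_j/\Omega_j-1).
\]
Then $p-1$ and all its derivatives tend to $0$ at infinity.

A set of sampling and interpolation for $PW_{[0,1]}(A_p)$ would be $j$-good for all large $j$. But $PW_{[0,1]}(A_p)=PW_{[0,\Omega_j]}(A_{\Omega_jp})$, and $\Omega_jp=q_j$ on an interval of length $R_j$. This contradicts Lemma~\ref{edge}.
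\end{proof}

\section{Summary and Outlook}

For every $p$ that is bounded above and below, the Nyquist rate of $\PW$ is the density of the zeros of a solution at the spectral value $\Omega$. It agrees with the value given by the local bandwidth when $p$ oscillates slowly, but not in general. The following questions remain open.

(a) We do not characterize the sets of sampling with $D_\Omega^-(X)=1$, nor the sets of interpolation with $D_\Omega^+(X)=1$.

(b) Theorem~\ref{riesz} does not locate the decay rate of $p-p_\pm$ at which Riesz bases cease to exist. In particular, we do not know whether $1/p-1/p_\pm\in L^1(\br^\pm)$ suffices for their existence.

(c) The examples of Section~\ref{sec:ex} change abruptly in size. A weighted version of Theorem~\ref{main} may still hold for unbounded $p$ that are nearly constant on the scale of the local wavelength.

\end{document}
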